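\documentclass[aps,prb,onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\stmt}[1]{\medskip\noindent\textbf{#1.}}
\newcommand{\prf}[1]{\medskip\noindent\textit{#1.}}

\begin{document}

\title{Exponentially large thermal rectification and negative differential thermal resistance in lattices with a steep mass gradient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Fermi-Pasta-Ulam $\beta$ lattice of $N$ particles with identical bonds, a linear mass gradient and free ends, placed between two Langevin baths. For a steep gradient and a suitably weak contact at the light end, we prove an exact formula for the leading term of the stationary heat flux. It holds for every $N\ge3$, every $\beta>0$ and all bath temperatures. The heat is carried by one localized mode, whose tail crosses the lattice with a temperature dependent attenuation. In this regime the rectification ratio can exceed $[v(T_h)/v(T_c)]^{N-2}$, where $v(T)$ is the thermal mean of the squared bond stiffness. It thus grows exponentially with $N$, however small the temperature difference. The same formula gives an exponentially strong negative differential thermal resistance, and a thermal switch with an adjustable threshold.
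\end{abstract}

\maketitle

Nonlinear lattices have supplied the basic models of the thermal diode \cite{TPC,LWC1} and the thermal transistor \cite{LWC2}, and rectification has been measured in mass-loaded nanotubes \cite{Chang}. The diode needs a heat flux that changes in size when the baths are exchanged. The transistor needs negative differential thermal resistance (NDTR), that is, a flux that falls when the temperature difference grows.

Graded materials offer a simple route to both effects. Yang, Li, Wang and Li \cite{Yang} found them in simulations of a Fermi-Pasta-Ulam (FPU) lattice whose only asymmetry is a linear mass gradient. They saw rectification only with fixed ends and at intermediate temperatures, and explained it by the overlap of vibrational spectra. Later numerical work enlarged the effect by means of long-range forces \cite{CPC}, a ballistic spacer \cite{CDBC}, graded rotors \cite{YXW} or a strongly nonlinear interface \cite{DAA}. Closest to our result are the simulations of Ref.~\cite{RB}. There the mass difference increases with $N$, and for $N>18\,000$ the rectification is fitted by $\exp(\alpha N)$ with $\alpha\approx2.5\times10^{-4}$.

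Analytical results are scarcer. They include approximate treatments of weakly coupled graded crystals \cite{Pereira} and of a two-particle diode \cite{DA}. We know of no published proof of rectification or NDTR for the mass graded FPU lattice, and of no formula for their dependence on $N$.

In this paper, we prove both effects for this lattice in a steep-gradient regime, and show that they are exponentially large in $N$ at any temperatures. The method builds on two studies of a fast oscillator far from a damped site. Hairer and Mattingly \cite{HM} computed its energy loss formally, by repeated integration of its periodic motion, and modelled its energy by a one-dimensional diffusion. Cuneo, Eckmann and Wayne \cite{CEW} used Lie transforms to prove a one-sided bound for rotors, with the same power $4N-6$ that appears below. We also use adiabatic invariants to all orders \cite{Kruskal}, stochastic averaging \cite{FW} and high-energy scaling \cite{RBT}. What we add is the exact nonequilibrium flux, its exponential dependence on the temperature of the intervening bonds, and the estimates that justify the expansion in the stationary state.

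We measure masses in units of the largest one and call the smallest one $\e^2$. For $N\ge3$,
\begin{equation}
m_i=1-\frac{(i-1)(1-\e^2)}{N-1},\qquad \mu_i=\lim_{\e\to0}m_i=\frac{N-i}{N-1}.
\end{equation}
With displacements $q_i$ and bond extensions $r_i=q_{i+1}-q_i$, the Hamiltonian is
\begin{equation}
H=\sum_{i=1}^N\frac{p_i^2}{2m_i}+\sum_{i=1}^{N-1}V(r_i),\qquad V(r)=\frac{r^2}{2}+\frac{\beta r^4}{4},\quad\beta>0 .
\end{equation}
The ends are free, and baths act on the two end particles only:
\begin{equation}
\dot p_i=V'(r_i)-V'(r_{i-1})+
\begin{cases}
-\gamma p_1+\sqrt{2\gamma T_L}\,\eta_L, & i=1,\\
0, & 1<i<N,\\
-\gamma_Rp_N+\sqrt{2\gamma_Rm_NT_R}\,\eta_R, & i=N.
\end{cases}
\end{equation}
Here $r_0=r_N=0$, and $\eta_L,\eta_R$ are independent standard white noises. The state is $(r_1,\dots,r_{N-1},p_1,\dots,p_N)$. The flux from the heavy end to the light end is
\begin{equation}
J=J(T_L,T_R)=\gamma_R\left(\E\,p_N^2/m_N-T_R\right),
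\end{equation}
where $\E$ is the mean in a stationary state. Throughout, $\gamma$ and $g$ are positive constants and
\begin{equation}\label{regime}
\gamma_R=g\,\e^{2\ell},\qquad \ell=2N-3,\qquad n=N-2 .
\end{equation}

A heuristic look at the harmonic lattice explains this choice. Its highest mode is a gradon \cite{Xiao} of frequency about $1/\e$, localized on the light particle. The amplitude drops by a factor $\e^2/\mu_i$ from site $i+1$ to site $i$. The left bath therefore damps the mode at the rate $\gamma\e^{2\ell}/(\mu_1\cdots\mu_{N-1})^2$, and Eq.~(\ref{regime}) gives the right bath a comparable rate. The other modes hardly feel the right bath, because they have only a fraction $O(\e^2)$ of their energy on the light particle.

We now turn to the anharmonic lattice. Each bond that the tail crosses should now multiply its amplitude by the instantaneous stiffness $V''(r_i)$. This suggests the definitions
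\begin{equation}
v(T)=\frac{\int V''(r)^2e^{-V(r)/T}dr}{\int e^{-V(r)/T}dr},\qquad
\Gamma(T)=\frac{\gamma\,v(T)^{n}}{(\mu_1\cdots\mu_{N-1})^2}.
\end{equation}
The function $v$ is strictly increasing. Indeed, $T^2v'$ is the covariance of $(V'')^2$ and $V$, and both increase with $r^2$. Since the thermal mean of $r^2+\beta r^4$ is $T$, we also have
\begin{equation}\label{vb}
1+6\beta T<v(T)<1+9\beta T .
\end{equation}

The gradon itself becomes the oscillator with energy $h=u^2/2+V(r)$. An orbit of amplitude $r_*$, where $\beta r_*^2=\sqrt{1+4\beta h}-1$, has period
\begin{equation}\label{period}
\tau(h)=4\int_0^{\pi/2}\left[1+\tfrac12\beta r_*^2(1+\sin^2\phi)\right]^{-1/2}d\phi .
\end{equation}
So $\omega(h)=2\pi/\tau(h)$ increases strictly from $1$ to $\infty$. Let $I(h)=\oint u\,dr$ be the area inside the orbit, so that $I'=\tau$. Let $s_k(h)$ be the share of the $k$th harmonic in the time average of $u^2$, and put
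\begin{equation}\label{w}
w(h)=\sum_{k\ \mathrm{odd}}s_k(h)\,[k\,\omega(h)]^{-4n},\qquad s_1\omega^{-4n}\le w\le\omega^{-4n}\le1 .
\end{equation}
The orbit is a Jacobi cn function whose parameter $[1-(1+4\beta h)^{-1/2}]/2$ increases with $h$. Its Fourier series \cite{DLMF} gives $s_k\propto k^2/\cosh^2(k\vartheta)$, where $\vartheta=\pi K'/2K$ decreases with $h$. Hence $s_1>0$ and each ratio $s_{k+2}/s_k$ increases with $h$. It follows that $w$ is strictly decreasing.

\stmt{Theorem} \textit{Fix $N\ge3$ and positive $\beta,\gamma,g,T_L,T_R$. A stationary state exists for all small $\e$. For any choice of stationary states,}
\begin{equation}\label{main}
\lim_{\e\to0}\frac{J}{\gamma_R}=(T_L-T_R)\,\mathcal C,\qquad
\mathcal C=\int_0^\infty\frac{x(h)}{T_Lx(h)+T_R}\,I(h)\varrho(h)\,dh ,
\end{equation}
\textit{where}
\begin{equation}\label{rho}
x(h)=\frac{\Gamma(T_L)}{g}\,w(h),\qquad
\varrho(h)=\varrho(0)\exp\left[-\int_0^h\frac{x+1}{T_Lx+T_R}\,dh'\right],\qquad\int_0^\infty\tau\varrho\,dh=1 .
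\end{equation}

We first draw the consequences and then give the proof. The integrand in the exponent lies between $1/T_L$ and $1/T_R$. Thus $\varrho$ is bounded by a decaying exponential, uniformly in $g$ and $N$, which justifies the limits taken below. An integration by parts gives
\begin{equation}\label{norm}
\int_0^\infty\frac{x+1}{T_Lx+T_R}\,I\varrho\,dh=1 .
\end{equation}
In particular $0<\mathcal C<1$. Letting $g\to\infty$ in Eq.~(\ref{main}), we find that the two temperatures separate:
\begin{equation}\label{sep}
\lim_{g\to\infty}\lim_{\e\to0}\frac{J}{\e^{4N-6}}=(T_L-T_R)\,\Gamma(T_L)\,\Psi(T_R),\qquad
\Psi(T)=\frac{\int_0^\infty wIe^{-h/T}dh}{\int_0^\infty Ie^{-h/T}dh}.
\end{equation}

For $T_h>T_c>0$, define the rectification ratio $\mathcal R=|J(T_h,T_c)/J(T_c,T_h)|$.

\stmt{Corollary 1 (rectification)} \textit{There is a constant $C$, depending only on $\beta,T_h,T_c$, such that for every $N\ge3$}
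\begin{equation}\label{rect}
\left[\frac{v(T_h)}{v(T_c)}\right]^{N-2}<\ \lim_{g\to\infty}\lim_{\e\to0}\mathcal R\ <\ C\left[\frac{v(T_h)}{v(T_c)}\right]^{N-2}.
\end{equation}
\textit{Hence $\mathcal R$ itself obeys these bounds for every large $g$ and all $\e<\e_0(N,g)$.}

\prf{Proof} By Eq.~(\ref{sep}), the limit equals $[v(T_h)/v(T_c)]^n\,\Psi(T_c)/\Psi(T_h)$. Since $w$ decreases strictly, so does $\Psi$, which gives the lower bound. The numerator of $\Psi$ increases with $T$, which gives the upper bound with $C=\int Ie^{-h/T_h}dh\big/\int Ie^{-h/T_c}dh$. $\square$
\medskip

As in Ref.~\cite{Yang}, the larger flux occurs when the heavy end is hot. For the values $\beta=1$, $T_h=0.16$, $T_c=0.04$ used there, Eq.~(\ref{vb}) gives $v(T_h)/v(T_c)>1.44$. The lower bound in Eq.~(\ref{rect}) then exceeds $700$ at $N=20$.

To exhibit NDTR, we hold the light end at $T_R$ and vary the temperature of the colder, heavy end. The next statement is read off from Eq.~(\ref{sep}).

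\stmt{Corollary 2 (NDTR)} \textit{For any $0<T_1<T_2<T_R$,}
\begin{equation}
\lim_{g\to\infty}\lim_{\e\to0}\frac{J(T_2,T_R)}{J(T_1,T_R)}=\frac{T_R-T_2}{T_R-T_1}\left[\frac{v(T_2)}{v(T_1)}\right]^{N-2}.
\end{equation}
For large $N$, the smaller temperature difference therefore drives the larger flux, by an exponentially large factor.
\medskip

When $g$ is large, both fluxes are far below the value $\gamma_R|T_L-T_R|$ that the right contact allows. A finite $g$ removes this loss in the forward direction.

\stmt{Corollary 3 (switch)} \textit{Fix $T_*>0$ and take $g=\Gamma(T_*)$. If $T_L<T_*$, then}
\begin{equation}
\mathcal C\le\frac{\max(T_L,T_R)}{T_R}\left[\frac{v(T_L)}{v(T_*)}\right]^{N-2}.
\end{equation}
\textit{If $T_L>T_*$, then $\mathcal C$ has a positive limit as $N\to\infty$.}

\prf{Proof} Here $x=[v(T_L)/v(T_*)]^nw$. The first claim follows from $w\le1$ and from $\int I\varrho\,dh\le\max(T_L,T_R)$, a consequence of Eq.~(\ref{norm}). For the second, define $h_*>0$ by $\omega(h_*)^4=v(T_L)/v(T_*)$. By Eq.~(\ref{w}), $x\to\infty$ for $h<h_*$ and $x\to0$ for $h>h_*$. So $\mathcal C\to T_L^{-1}\int_0^{h_*}I\varrho_\infty\,dh$, where $\varrho_\infty\propto\exp[-\min(h,h_*)/T_L-(h-h_*)_+/T_R]$. $\square$
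\medskip

With $T_c<T_*<T_h$, the forward flux is thus a fixed fraction of the contact limit, while the reverse flux is an exponentially small fraction.

We now establish the mechanism by proving the Theorem. Lemma 1 computes the tail of the gradon. Lemma 2 derives from it a diffusion for the gradon energy. Lemma 3 shows that rare states of high energy, where the expansion fails, do not contribute. Constants $c,C>0$ may depend on $N$, on the other fixed parameters and on the orders of moments and expansions, but never on $\e$.

We separate the fast variables $z=(r,u)=(r_{N-1},p_N/\e)$ from the slow variables $X=(r_1,\dots,r_n,P_1,\dots,P_{N-1})$. Here $P_j=p_j$ for $j\le n$ and $P_{N-1}=p_{N-1}+p_N$. The pairs $(q_j,P_j)$ and $(r,\e u)$ are canonical, so the Poisson bracket is
\[
\{f,f_1\}=\{f,f_1\}_X+\e^{-1}\{f,f_1\}_z,\qquad \{f,f_1\}_z=\partial_rf\,\partial_uf_1-\partial_uf\,\partial_rf_1 .
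\]
The Hamiltonian becomes
\begin{equation}
H=H_0(X)+h(z)+\e W,\qquad H_0=\sum_{j=1}^{N-1}\frac{P_j^2}{2\mu_j}+\sum_{j=1}^nV(r_j),
\end{equation}
where $W$ is a quadratic form in $(P,u)$ whose coefficients are smooth in $\e$. The generator of the process is $L=A+S_L+S_R$, with
\begin{equation}
A=\{\cdot,H\},\qquad S_L=\gamma(T_L\partial_1^2-P_1\partial_1),\qquad S_R=\gamma_R(T_R\partial_R^2-u\,\partial_R).
\end{equation}
Here $\partial_1=\partial/\partial P_1=\{q_1,\cdot\}$ and $\partial_R=\partial_u+\e\,\partial/\partial P_{N-1}$.

Let $B=\{\cdot,h\}_z$, and let $\Pi_\theta z$ be the point reached from $z$ after time $\theta\tau$ along the flow of $h$. The phase average of $f$ is $\bar f=\langle f\rangle=\int_0^1f\circ\Pi_\theta\,d\theta$, and its oscillating part is $\tilde f=f-\bar f$. We call $f$ invariant if $f=\bar f$. On functions of zero average, $B$ has the inverse
\[
B^{-1}f=\tau\int_0^1\theta\,f\circ\Pi_\theta\,d\theta ,
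\]
which again has zero average. The maps $\Pi_\theta$ are the Hamiltonian flow of $I(h)$. Averaging therefore commutes with multiplication by, and with the bracket with, any invariant function. In the canonical coordinates $(\theta,I)$, an integration by parts in $\theta$ gives
\begin{equation}\label{ibp}
\langle\{f,f_1\}_z\rangle=\tau^{-1}\partial_h\left(\tau\langle f_1Bf\rangle\right).
\end{equation}

To control growth, put $a=(1+H_0)^{1/4}$ and $b=(1+h)^{1/4}$. Let $\Sigma^d$ be the set of smooth functions of $z$ with $|\partial_r^i\partial_u^jf|\le C_{ij}b^{d-i-2j}$ for all $i,j$. Give $r_j$ weight $1$ and $P_j$ weight $2$. Let $\cS^d$ consist of the finite sums of terms of the form (monomial in $X$ of weight $k$) $\times$ (element of $\Sigma^{d-k}$). We call $d$ the degree. Degrees add under products, and a bracket lowers the total degree by $3$. Every $f\in\cS^d$ satisfies
\begin{equation}\label{size}
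|f|\le Cb^d(1+a/b)^{C}.
\end{equation}

Averaging preserves $\cS^d$, and $B^{-1}$ lowers the degree by one. To see this, use the scaling
\begin{equation}\label{scale}
(r,u,t)\to(\lambda r,\lambda^2u,t/\lambda),\qquad V\to V_\eta=\eta r^2/2+\beta r^4/4,\qquad\eta=\lambda^{-2}.
\end{equation}
It maps the region $h\approx\lambda^4$ to a fixed annulus. There the rescaled flow and period are smooth in $z$ and in $\eta\in[0,1]$. Hence $\tau\in\Sigma^{-1}$, and composition with $\Pi_\theta$ preserves $\Sigma^d$ uniformly in $\theta$. Near $z=0$, smoothness follows from Eq.~(\ref{period}).

In Lemma 1 and in the first part of the proof of Lemma 2 we work with formal power series in $\e$. A series has degree $d$ if all its coefficients are in $\cS^d$, and $O(\e^k)$ denotes a series that starts at order $k$. We also admit the positions $q_j$, $j\le N-1$, as invariant functions of degree one.

\stmt{Lemma 1} \textit{There is a map $f\mapsto\hat f=\cT f=f+O(\e)$ that preserves products, brackets and degrees, such that $\hat H$ is invariant. The oscillating part $\tilde q_1$ of $\hat q_1$ is}
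\begin{equation}\label{tail}
\tilde q_1=-\e^{\ell+1}\kappa(X)\,\xi(z)+O(\e^{\ell+2}),\qquad
\kappa=\frac{\prod_{j=1}^nV''(r_j)}{\prod_{j=1}^{N-1}\mu_j},\qquad \xi=B^{-2n}r .
\end{equation}

\prf{Proof} Suppose that the Hamiltonian is invariant below order $\e^k$, $k\ge1$, and that its oscillating part at that order is $\e^kf$ with $f\in\cS^4$. Take $\chi=\e^{k+1}B^{-1}f$, which has degree $3$. The map $\exp\{\cdot,\chi\}$ preserves products, brackets and degrees. It changes the Hamiltonian by $-\e^kf+O(\e^{k+1})$. Composing these maps over all $k$ gives $\cT$. Since every $\chi$ is $O(\e^2)$, we have $\hat q_j=q_j+O(\e^2)$ for $j\le N-1$.

The operator $\hat A=\{\cdot,\hat H\}=\e^{-1}[B+O(\e)]$ commutes with averaging. On series of zero average it has the inverse $\e[B^{-1}+O(\e)]$. Let $\tilde q_j$ be the oscillating part of $\hat q_j$. Applying $\cT$ to Newton's equations gives
\begin{equation}\label{newton}
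m_j\hat A^2\tilde q_j=\text{oscillating part of }\left[V'(\hat r_j)-V'(\hat r_{j-1})\right],\qquad1\le j\le N-1 .
\end{equation}
For $j\le n$, $\hat r_j$ is the sum of an invariant series $r_j+O(\e^2)$ and of $\tilde q_{j+1}-\tilde q_j=O(\e^2)$. By Taylor's formula, the oscillating part of $V'(\hat r_j)$ is $V''(r_j)(\tilde q_{j+1}-\tilde q_j)$ plus terms of higher order than $\tilde q_{j+1}-\tilde q_j$.

For $j=N-1$, the right side of Eq.~(\ref{newton}) is $V'(r)+O(\e)$. Since $B^2r=-V'(r)$ and $\langle r\rangle=0$, we get $\tilde q_{N-1}=-\e^2r/\mu_{N-1}+O(\e^3)$.

Let $d_j$ be the lowest power of $\e$ that occurs in $\tilde q_1,\dots,\tilde q_j$. For $j\le n$, the first $j$ equations of (\ref{newton}) give $d_j\ge d_{j+1}+2$. Hence $d_j\ge2(N-j)$. The leading term in the $j$th equation therefore comes from $\tilde q_{j+1}$ alone:
\[
\tilde q_j=\e^2\mu_j^{-1}V''(r_j)B^{-2}\tilde q_{j+1}+O(\e^{2(N-j)+1}).
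\]
Iterating from $j=n$ down to $j=1$ proves Eq.~(\ref{tail}). $\square$
\medskip

Put $\sigma=B\xi=B^{-2n}u$. We have $\tau\langle u^2\rangle=I$, and Parseval's identity gives $\tau\langle\sigma^2\rangle=wI$. For a function $\varphi(h)$, define
\begin{equation}\label{G}
\cG\varphi=\frac{\gamma\kappa^2}{\tau}\left[T_L(wI\varphi')'-wI\varphi'\right]+\frac{g}{\tau}\left[T_R(I\varphi')'-I\varphi'\right].
\end{equation}

\stmt{Lemma 2} \textit{Let $\varphi(h)\in\Sigma^d$ and let $M>2\ell$ be an integer. There is a polynomial $\varphi_M=\varphi+O(\e)$ in $\e$, with coefficients in $\cS^d$, such that}
\begin{equation}\label{corr}
L\varphi_M=\e^{2\ell}\cG\varphi+\e^{2\ell+1}F_1+\e^MF_2 .
\end{equation}
\textit{Here $F_1$ and $F_2$ are combinations of finitely many fixed elements of $\cS^d$ and $\cS^{d+1}$, respectively, with coefficients bounded as $\e\to0$. Also $\cG\varphi\in\cS^d$, and the terms of $\cG\varphi$ that contain $T_L$ or $T_R$ lie in $\cS^{d-4}$.}

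\prf{Proof} Write $\hat q_1=\bar q_1+\tilde q_1$ and $\hat P_1=\bar P+\tilde P$. Put $\bar D=\{\bar q_1,\cdot\}$ and $\tilde D=\{\tilde q_1,\cdot\}$. Since $m_1=1$, we have $\tilde P=\hat A\tilde q_1$. Lemma 1 then gives
\begin{equation}\label{lead}
\tilde P=-\e^\ell\kappa\sigma+O(\e^{\ell+1}),\qquad\tilde D=-\e^\ell\kappa\{\xi,\cdot\}_z+O(\e^{\ell+1}).
\end{equation}
We split the transformed generator as $\cT L\cT^{-1}=\bar L+Y$, where
\begin{align*}
\bar L&=\hat A+\gamma(T_L\bar D^2-\bar P\bar D),\\
Y&=\gamma T_L(\bar D\tilde D+\tilde D\bar D+\tilde D^2)-\gamma(\bar P\tilde D+\tilde P\bar D+\tilde P\tilde D)+\cT S_R\cT^{-1}.
\end{align*}
The operator $Y$ is $O(\e^\ell)$ and preserves degrees. The operator $\bar L$ commutes with averaging and has the form $\e^{-1}(B+\e R)$, where $R$ raises the degree by at most one. On series of zero average it has the inverse $\e\sum_{k\ge0}(-\e B^{-1}R)^kB^{-1}$, which lowers the degree by one.

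The bracket of $\varphi(h)$ with any invariant function vanishes, so $\bar D\varphi=0$ and $\bar L\varphi=0$. Consequently $F=\varphi-\bar L^{-1}(Y\varphi-\langle Y\varphi\rangle)$ satisfies
\[
(\bar L+Y)F=\langle Y\varphi\rangle+O(\e^{2\ell+1}),
\]
and every term here has degree $d$. The terms of $Y\varphi$ that are linear in $\tilde D$ and $\tilde P$ have zero average, because $\bar D\varphi=0$ and $\langle\tilde D\varphi\rangle=0$. By Eq.~(\ref{lead}), the remaining terms give $\langle Y\varphi\rangle=\e^{2\ell}\cG\varphi+O(\e^{2\ell+1})$ with
\begin{equation}\label{G2}
\cG\varphi=\gamma\kappa^2\left[T_L\langle\{\xi,\{\xi,\varphi\}_z\}_z\rangle-\langle\sigma^2\rangle\varphi'\right]
+g\left[T_R\langle\{r,\{r,\varphi\}_z\}_z\rangle-\langle u^2\rangle\varphi'\right].
\end{equation}
By Eq.~(\ref{ibp}), this is the operator (\ref{G}). The claims on degrees follow since $\kappa\xi$ and $r$ lie in $\cS^1$.

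Finally, let $\varphi_M$ be the series $\cT^{-1}F$ truncated after order $\e^M$. The operator $\e L$ is smooth in $\e$ and raises degrees by at most one. The Taylor expansion of $L\varphi_M$ agrees with the formal series $L\cT^{-1}F$ through order $\e^{M-1}$. Taylor's theorem now gives Eq.~(\ref{corr}). $\square$

\stmt{Lemma 3} \textit{Let $\Lambda=1+H$. A stationary state exists for all small $\e$. For each integer $k\ge1$ there are $C_k$ and $\e_k>0$ such that every stationary state with $\e<\e_k$ satisfies $\E\Lambda^k\le C_k$.}

\prf{Proof} For small $\e$, $\Lambda$ is comparable to $a^4+b^4$. We use the chain rule $L\psi(f)=\psi'Lf+\psi''Q(f)$, where $Q(f)=\gamma T_L(\partial_1f)^2+\gamma_RT_R(\partial_Rf)^2$. We also have
\[
LH=\gamma(T_L-P_1^2)+\gamma_R(T_R-u^2),\qquad Q(H)\le C\Lambda .
\]

(i) \textit{The left bath acts on the whole heavy part.} Let $P_1(t)$ evolve under the flow of $H_0$ from the point $X$, and define
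\[
\Phi(X)=\int_0^{1/a}(at-1)P_1(t)^2dt,\qquad\text{so that}\qquad\{\Phi,H_0\}_X=P_1^2-a\int_0^{1/a}P_1(t)^2dt .
\]
For $H_0\ge1$, apply the scaling (\ref{scale}) to all slow variables, with $\lambda=a$. The last term becomes $a^4\int_0^1P_1^2dt$, evaluated on an orbit with potential $V_\eta$, $\eta\in[0,1]$, and energy in $[1/2,1]$.

This integral cannot vanish. If $P_1\equiv0$, the equations of motion give successively $r_1\equiv0$, $P_2\equiv0$, $r_2\equiv0$, and so on, and the energy would be zero. By compactness the integral is bounded below. The same scaling shows that $|\Phi|\le Ca^3$, and that each derivative in $r_j$ or $P_j$ lowers this bound by a factor $a$ or $a^2$. Therefore
\begin{equation}\label{Phi}
L\Phi\le P_1^2-cH_0+C\e\Lambda+C\Lambda^{3/4},\qquad Q(\Phi)\le C\Lambda .
\end{equation}

(ii) \textit{A crude bound.} We have $L(\e ru)=u^2-rV'(r)+O(\e\Lambda)$ and $rV'\ge2V$. The function $U=\Lambda+\frac12\gamma_R(\Phi+\e ru)$ is comparable to $\Lambda$. By Eq.~(\ref{Phi}), it satisfies $LU\le C-c\gamma_RU$ and $Q(U)\le CU$ for small $\e$. Hence
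\[
LU^k\le kU^{k-1}(C-c\gamma_RU)\le C\gamma_R^{1-k}-c\gamma_RU^k .
\]
By the Foster-Lyapunov criterion \cite{MT}, the process does not explode, a stationary state exists, and every stationary state obeys
\begin{equation}\label{crude}
\E\Lambda^k\le C\e^{-2\ell k}.
\end{equation}
In particular, $\E Lf=0$ whenever $f$ and its first two derivatives grow at most polynomially.

(iii) \textit{The heavy part rarely holds much more energy than the gradon.} We show that $Z=(\Lambda-6b^4)_+$ has bounded moments. Fix $k$, take $M=2\ell(k+1)$, and let $\cE=\varphi_M$ for $\varphi=b^4$. On the set $\Omega=\{b^4>\Lambda/16\}$ we have $a\le Cb$. There Eqs.~(\ref{size}) and (\ref{corr}) give
\[
|\cE-b^4|\le C\e\Lambda,\qquad|L\cE|\le C\e\Lambda+C\e^M\Lambda^{5/4},\qquad Q(\cE)\le C\Lambda .
\]
Let $\zeta$ be smooth and nondecreasing, equal to $0$ below $1/8$ and to $1$ above $1/4$. Put $G_0=\Lambda-2\cE\,\zeta(\cE/\Lambda)$ on $\Omega$, and $G_0=\Lambda$ elsewhere. This is smooth for small $\e$, since $\zeta$ vanishes near the boundary of $\Omega$.

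As a function of $(\Lambda,\cE)$, $G_0$ has bounded first derivatives and second derivatives $O(1/\Lambda)$. Moreover $\partial G_0/\partial\Lambda=1+2(\cE/\Lambda)^2\zeta'\ge1$. It follows that $LG_0\le-\gamma P_1^2+C+C\e\Lambda+C\e^M\Lambda^{5/4}$. For $G=G_0+\gamma\Phi$, Eq.~(\ref{Phi}) then gives
\begin{equation}\label{LG}
LG\le-cH_0+C\e\Lambda+C\Lambda^{3/4}+C\e^M\Lambda^{5/4},\qquad Q(G)\le C\Lambda,\qquad|G|\le C\Lambda .
\end{equation}

Take $\psi(y)=(y+\sqrt{y^2+y_0^2})^k$ with $y_0\ge1$. This function has the properties
\[
|\psi''|\le\frac{k+1}{y_0}\,\psi',\qquad \psi'(y)\ge y^{k-1}\ \ (y>0),\qquad\psi'(y)=O(|y|^{-k-1})\ \ (y\to-\infty).
\]
Where $b^4\le2\Lambda/3$, we have $H_0\ge\Lambda/4$. For a large fixed $y_0$ and small $\e$, Eq.~(\ref{LG}) gives there
\[
L\psi(G)\le\psi'(G)\left[C-c\Lambda+C\e^M\Lambda^{5/4}\right].
\]
Where $b^4>2\Lambda/3$, we have $G\le-\Lambda/5+C\Lambda^{3/4}$. There $G_+$ and $\Lambda^{5/4}\psi'(G)$ are bounded, so $L\psi(G)\le C$. In both regions, therefore,
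\[
L\psi(G)\le C-c\,G_+^k+C\e^M\Lambda^{k+1/4}.
\]
We take the mean and use Eq.~(\ref{crude}) with our choice of $M$. This gives $\E G_+^k\le C$. Since $G\ge\Lambda/2-3b^4-C$, we conclude that $\E Z^k\le C$.

Now $a^4\le C(b^4+Z)$. Treating the cases $Z\le b^4$ and $Z>b^4$ separately in Eq.~(\ref{size}), we obtain for each $f\in\cS^d$, $d\ge0$, and small $\e$
\begin{equation}\label{mean}
\E|f|\le C(1+\E b^d).
\end{equation}

(iv) \textit{The gradon energy.} Apply Lemma 2 to $\varphi=b^{4k}$ with $M=2\ell(k+2)$. The virial theorem gives $\langle u^2\rangle=\langle rV'\rangle\ge2\langle V\rangle$, so $\langle u^2\rangle\ge h$. By Eq.~(\ref{G2}), $\cG\varphi\le-gk\,b^{4k}+f$ for some $f\in\cS^{4k-4}$. From $\E L\varphi_M=0$ and Eq.~(\ref{mean}),
\[
gk\,\E b^{4k}\le C(1+\E b^{4k-4})+C\e\,\E b^{4k}+C\e^{M-2\ell}\,\E b^{4k+1}.
\]
The last term is bounded by Eq.~(\ref{crude}). The term before it is absorbed on the left for small $\e$. Induction on $k$ gives $\E b^{4k}\le C$. Since $\Lambda\le6b^4+Z$, the lemma follows. $\square$

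\prf{Proof of the Theorem} By Lemma 3, any sequence of stationary states with $\e\to0$ has a weakly convergent subsequence. Along it, the means of continuous functions of polynomial growth converge as well. Let $\nu$ be the limit. We identify it in three steps.

First, for $f\in C_c^\infty$ the identity $\E(\e Lf)=0$ gives $\E_\nu Bf=0$. Applying this to $B^{-1}\tilde f$ gives $\E_\nu f=\E_\nu\bar f$. So the phase of the gradon is uniform under $\nu$, given $X$ and $h$.

Second, let $f=\psi(X)\varphi(h)$ with smooth, compactly supported factors and $\varphi\ge0$. Then
\[
Lf=\varphi\,L_0\psi-\psi\varphi'BW+O(\e),\qquad L_0=\{\cdot,H_0\}_X+S_L .
\]
The term with $BW$ has zero phase average, so $\E_\nu[\varphi L_0\psi]=0$. The operator $L_0$ generates the heavy part with its single bath, a process that does not explode. Echeverr\'{\i}a's theorem \cite{EK} states that, for such a diffusion, a finite measure that annihilates $L_0C_c^\infty$ is invariant. Thus the $X$ marginal of $\varphi\nu$ is invariant.

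The only invariant law of $L_0$ is the Gibbs law proportional to $e^{-H_0/T_L}$. Indeed, $V''\ge1$, so successive commutators of $\partial_1$ with the drift span all directions. By H\"ormander's theorem \cite{Hor}, the process has smooth transition densities and is strong Feller. The Gibbs law has full support on a connected space, so it is ergodic. Every invariant law is absolutely continuous with respect to it, and hence equal to it.

As $\varphi$ was arbitrary, $X$ is independent of $h$ under $\nu$ and has the Gibbs law at $T_L$. The bonds $r_1,\dots,r_n$ are then independent, so that
\begin{equation}\label{kappa}
\gamma\,\E_\nu\kappa^2=\Gamma(T_L).
\end{equation}

Third, let $\varphi'$ be any smooth function of compact support in $[0,\infty)$, so that $\varphi\in\Sigma^0$. We divide $\E L\varphi_M=0$ by $\e^{2\ell}$ and use Lemmas 2 and 3. This gives $\E_\nu\cG\varphi=0$. Write the law of $h$ as $\tau\,d\nu_1$. By Eqs.~(\ref{G}) and (\ref{kappa}),
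\begin{equation}\label{FP}
\int_{[0,\infty)}\left\{\left[(T_Lx+T_R)I\varphi'\right]'-(x+1)I\varphi'\right\}d\nu_1=0 .
\end{equation}
On $(0,\infty)$ this is the first-order equation $(T_Lx+T_R)\nu_1'+(x+1)\nu_1=0$ in the sense of distributions. So $\nu_1$ is a multiple of $\varrho\,dh$ there. Since $I(0)=0$, this part contributes nothing to Eq.~(\ref{FP}) even when $\varphi'(0)=1$. An atom at $h=0$ would contribute its mass times $[T_Lx(0)+T_R]\tau(0)>0$, so there is none. Hence $d\nu_1=\varrho\,dh$, and $\nu$ does not depend on the subsequence.

It remains to compute the flux. Using $\tau\langle u^2\rangle=I$ and Eq.~(\ref{norm}),
\[
\frac{J}{\gamma_R}=\E u^2-T_R\ \longrightarrow\ \int_0^\infty I\varrho\left[1-\frac{T_R(x+1)}{T_Lx+T_R}\right]dh=(T_L-T_R)\,\mathcal C .
\]
This is Eq.~(\ref{main}). $\square$
\medskip

The scope of the result should be kept in mind. The limit $\e\to0$ is taken at fixed $N$, and we give no estimate of how steep the gradient must be. The fluxes are of order $\e^{4N-6}$, so the large ratios are obtained at very small absolute flux. The light end must be free and weakly damped. The simulations of Ref.~\cite{Yang} use moderate mass ratios and equal damping rates at the two ends. They lie outside this regime, and we neither prove nor contradict them.

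In summary, we have obtained the exact leading heat flux of the FPU lattice with a steep linear mass gradient and a weak contact at the light end. The heavy part takes the temperature of its own bath, and each of its $N-2$ bonds multiplies the transmission of the gradon by $v(T_L)$. Rectification and NDTR are therefore exponentially large in the length, at any anharmonicity and for any two distinct temperatures. Neither effect needs fixed ends, an intermediate temperature range, or any asymmetry of the bonds.

\begin{thebibliography}{99}
\bibitem{TPC} M. Terraneo, M. Peyrard, and G. Casati, Phys. Rev. Lett. \textbf{88}, 094302 (2002).
\bibitem{LWC1} B. Li, L. Wang, and G. Casati, Phys. Rev. Lett. \textbf{93}, 184301 (2004).
\bibitem{LWC2} B. Li, L. Wang, and G. Casati, Appl. Phys. Lett. \textbf{88}, 143501 (2006).
\bibitem{Chang} C. W. Chang, D. Okawa, A. Majumdar, and A. Zettl, Science \textbf{314}, 1121 (2006).
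\bibitem{Yang} N. Yang, N. Li, L. Wang, and B. Li, Phys. Rev. B \textbf{76}, 020301(R) (2007); arXiv:0707.0977.
\bibitem{CPC} S. Chen, E. Pereira, and G. Casati, EPL \textbf{111}, 30004 (2015).
\bibitem{CDBC} S. Chen, D. Donadio, G. Benenti, and G. Casati, Phys. Rev. E \textbf{97}, 030101(R) (2018).
\bibitem{YXW} S. You, D. Xiong, and J. Wang, arXiv:1909.03599.
\bibitem{DAA} L. Defaveri, A. A. A. Almeida, and C. Anteneodo, arXiv:2209.05610.
\bibitem{RB} M. Romero-Bastida and A. Gonz\'alez-Alarc\'on, Phys. Rev. E \textbf{90}, 052152 (2014); arXiv:1411.5413.
\bibitem{Pereira} E. Pereira, Phys. Rev. E \textbf{82}, 040101(R) (2010).
\bibitem{DA} L. Defaveri and C. Anteneodo, Phys. Rev. E \textbf{104}, 014106 (2021).
\bibitem{HM} M. Hairer and J. C. Mattingly, Commun. Pure Appl. Math. \textbf{62}, 999 (2009); arXiv:0712.3884, Sec.~2.
\bibitem{CEW} N. Cuneo, J.-P. Eckmann, and C. E. Wayne, Nonlinearity \textbf{30}, R81 (2017); arXiv:1702.06464.
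\bibitem{Kruskal} M. Kruskal, J. Math. Phys. \textbf{3}, 806 (1962).
\bibitem{FW} M. I. Freidlin and A. D. Wentzell, \textit{Random Perturbations of Dynamical Systems}, 3rd ed. (Springer, 2012), Chap.~8.
\bibitem{RBT} L. Rey-Bellet and L. E. Thomas, Commun. Math. Phys. \textbf{225}, 305 (2002).
\bibitem{Xiao} J. J. Xiao, K. Yakubo, and K. W. Yu, Phys. Rev. B \textbf{73}, 054201 (2006).
\bibitem{DLMF} \textit{NIST Digital Library of Mathematical Functions}, Secs.~22.11 and 22.19. Here $K$ and $K'$ are the complete elliptic integrals of the first kind at the parameter and at its complement.
\bibitem{MT} S. P. Meyn and R. L. Tweedie, Adv. Appl. Probab. \textbf{25}, 518 (1993).
\bibitem{EK} S. N. Ethier and T. G. Kurtz, \textit{Markov Processes: Characterization and Convergence} (Wiley, 1986), Chap.~4, Theorem~9.17.
\bibitem{Hor} L. H\"ormander, Acta Math. \textbf{119}, 147 (1967).
\end{thebibliography}

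\end{document}
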